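\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\keyword}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
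\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\sgn}{sgn}

\title{Multiplicative Inequalities in Cluster Algebras of Infinite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Laurent monomials in cluster variables that are bounded on the positive locus, for every full rank cluster algebra of affine or tubular type. These include $\gr(4,8)$ and $\gr(3,9)$. We attach a $u$-variable with values in $(0,1]$ to each cluster variable and to each null root. Every ratio of weight zero is a convergent product of powers of $u$-variables, and it is bounded exactly when the exponents are nonnegative. Hence every bounded ratio is bounded by $1$. In contrast, every connected quiver of infinite mutation type with at least four nodes has a bounded ratio that exceeds $1$. It follows that all bounded ratios of cluster variables on $\gr(k,n)$ are bounded by $1$ if and only if $(k-2)(n-k-2)\le 4$.
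\end{abstract}

\maketitle

\section{Introduction}

A real matrix is totally positive if all of its minors are positive. The oldest inequalities known for such matrices, those named after Hadamard, Fischer and Koteljanskii, compare one product of minors with another. Fallat and Johnson \cite{FJ} asked for all ratios of products of minors that stay bounded on totally positive matrices. Ratios with two minors on each side were settled in \cite{FGJ,Sk}. Boocher and Froehle \cite{BF} moved the problem to the positive Grassmannian and conjectured that a bounded ratio never exceeds $1$. Soskin and Gekhtman \cite{SG} proved that the bounded ratios form a finitely generated cone.

Minors are cluster variables, and Gekhtman, Greenberg and Soskin \cite{GGS} posed the problem for an arbitrary cluster algebra.

\begin{definition}
A \keyword{ratio} is a Laurent monomial in finitely many cluster variables, mutable or frozen. It is \keyword{bounded} if it is bounded on the positive locus $X_{>0}$. It has \keyword{weight zero} if it is a function of the $Y$-variables of a seed.
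\end{definition}

\begin{problem}[\cite{GGS}]\label{prob}
Find all bounded ratios of a given cluster algebra.
\end{problem}

They solved Problem \ref{prob} for full rank algebras of finite type. There the bounded ratios are the products of nonnegative powers of the $u$-variables of \cite{AHL}, so they are bounded by $1$. Their proof counts dimensions and needs the number of cluster variables to be finite. In infinite type, they checked the bound $1$ for ratios of Pl\"ucker coordinates on $\gr(4,8)$ by listing the extreme rays.

In this paper we solve Problem \ref{prob} in affine and tubular type, and we show that the bound $1$ fails in infinite mutation type. All cluster algebras are skew-symmetric and of geometric type, with connected mutable quiver.

Let $\Gamma^{\rm re}$ index the mutable cluster variables. Let $\Gamma^{\rm im}$ index the null roots; this set is a point in affine type and $\mathbb P^1(\mathbb Q)$ in tubular type. Put $\Gamma=\Gamma^{\rm re}\sqcup\Gamma^{\rm im}$. Given $\gamma\in\Gamma^{\rm re}$, take a seed containing $x_\gamma$, set the $Y$-variable at its node equal to $t$, and set the other $Y$-variables equal to $1$. For $R$ of weight zero define $c_\gamma(R)$ by $R\asymp t^{-c_\gamma(R)}$ as $t\to\infty$. For $\gamma\in\Gamma^{\rm im}$, the number $c_\gamma(R)$ is the limit of $c_{\gamma_j}(R)/j$ along a sequence $\gamma_j\in\Gamma^{\rm re}$ specified in Section \ref{sec:u}.

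\begin{theorem}\label{thm:main}
Let $\A$ be a full rank cluster algebra of affine or tubular type. There are functions $u_\gamma\colon X_{>0}\to(0,1]$, $\gamma\in\Gamma$, such that every ratio $R$ of weight zero satisfies
\[
R=\prod_{\gamma\in\Gamma}u_\gamma^{\,c_\gamma(R)} .
\]
The product converges absolutely at every point of $X_{>0}$.
\end{theorem}

\begin{corollary}\label{cor:main}
For a ratio $R$ in such an algebra the following are equivalent:
\begin{enumerate}
\item $R$ is bounded;
\item $R$ has weight zero and $c_\gamma(R)\ge0$ for all $\gamma\in\Gamma^{\rm re}$;
\item $R$ is bounded by $1$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:wild}
A full rank cluster algebra of infinite mutation type with at least four mutable nodes has a bounded ratio that is not bounded by $1$.
\end{theorem}

Together with \cite{GGS}, these results give the exact range of the bound $1$ in two basic families.

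\begin{corollary}\label{cor:class}
\leavevmode
\begin{enumerate}
\item Let $2\le k\le n-2$. Every bounded ratio of cluster variables on $\gr(k,n)$ is bounded by $1$ if and only if $(k-2)(n-k-2)\le4$.
\item Let $\A$ be a full rank acyclic cluster algebra with at least four mutable nodes. Every bounded ratio is bounded by $1$ if and only if $\A$ is of finite or affine type.
\end{enumerate}
\end{corollary}

In particular the conjecture of Boocher and Froehle holds for $3\times6$ matrices, and we obtain a proof for $4\times4$ matrices that uses no computation. The ratios in Theorem \ref{thm:wild} are not restricted to Pl\"ucker coordinates, so they do not bear on that conjecture. By the classification in \cite{FeST}, the quivers with at least four nodes that we leave undecided are $X_6$, $X_7$, and the surface quivers that are not of finite, affine or tubular type.

Several earlier ideas enter the proof. In \cite{AFPST}, $u$-variables are attached to all indecomposable modules over an algebra of finite representation type. For surfaces, \cite{AFSPT} uses infinite products over all curves, including those that cross themselves. A formula of that kind does not by itself decide boundedness, since the exponent attached to a nonrigid object need not be an order of vanishing on $X_{>0}$. The point of Theorem \ref{thm:main} is that rigid objects and null roots suffice, once the $u$-variables of the longest rigid objects in each tube are suitably defined. Our telescoping along a path of mutations is the mechanism behind Gupta's formula for $F$-polynomials \cite{Gu}. The factor at a null root is the known wall function of the Kronecker quiver (see \cite{Re}), and the sum over slopes is modelled on McShane's identity \cite{Mc}.

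Section \ref{sec:cluster} collects the facts we need about cluster algebras and their categories. Section \ref{sec:bounded} constructs the $u$-variables and proves Theorem \ref{thm:main}. Section \ref{sec:wild} proves Theorem \ref{thm:wild}, and Section \ref{sec:gr} treats Grassmannians.

\section{Cluster Algebras}\label{sec:cluster}

We follow the conventions of \cite{FZ} and write $[a]_+=\max(a,0)$. A seed has $n$ mutable nodes, and $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. The \keyword{$Y$-variable} at a mutable node $k$ is $Y_k=\prod_i x_i^{b_{ik}}$, where $i$ runs over mutable and frozen nodes. Mutation at $k$ reads
\begin{equation}\label{eq:mut}
x_kx_k'=(1+Y_k)\prod_i x_i^{[b_{ki}]_+},\qquad Y_k'=Y_k^{-1},\qquad Y_j'=Y_jY_k^{[b_{kj}]_+}(1+Y_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
Thus $Y$ and $1+Y$ are ratios of weight zero for every $Y$-variable $Y$.

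A point of $X_{>0}$ is a choice of positive values for the variables of one seed. The algebra has \keyword{full rank} if the $n$ monomials $Y_k$ of a seed are multiplicatively independent. They then take all positive values on $X_{>0}$. We assume full rank throughout.

\begin{definition}
A \keyword{tropical point} $\theta$ assigns real numbers $\theta(Y)$ to the $Y$-variables so that the rules for $Y'$ in \eqref{eq:mut} hold in the semifield $(\R,\max,+)$. Its values in one seed are arbitrary and determine the rest.
\end{definition}

\begin{example}\label{ex:kr}
The smallest example is the Kronecker quiver, with two arrows $1\to2$ and no frozen nodes. It has full rank. Its cluster variables $x_j$, $j\in\Z$, satisfy $x_{j-1}x_{j+1}=x_j^2+1$, and its seeds form a chain that is infinite in both directions. If $Y_1$ always denotes the $Y$-variable at the source, then \eqref{eq:mut} shows that $(1+Y_1+Y_1Y_2)/\sqrt{Y_1Y_2}$ has the same value in every seed.
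\end{example}

\subsection{Affine and Tubular Type}

A cluster algebra is of \keyword{affine type} if some mutable quiver $Q$ is an acyclic orientation of an extended Dynkin diagram. It is of \keyword{tubular type} if its mutation class is $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$. These four classes come from the weighted projective lines $\mathbb X$ with weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.

Let $\cD$ be the bounded derived category of $\operatorname{mod}\C Q$ or of $\coh\mathbb X$. Let $\tau$ be its Auslander--Reiten translation and $\cC=\cD/\tau^{-1}[1]$ the cluster category. Let $K\cong\Z^n$ be the Grothendieck group of $\cD$, with its unimodular Euler form $\chi$. We use the same letter for an object and its class, and we fix a norm on $K_\R$.

In affine type, a \keyword{heart} $\cH$ is $\operatorname{mod}\C Q$ or its image under $\tau^{-1}$. In tubular type it is $\coh\mathbb X$, or the category $\cH_\rho$, $\rho\in\mathbb Q$, generated by the indecomposable sheaves of slope $>\rho$ and the shifts by $[1]$ of those of slope $\le\rho$. Each $\cH_\rho$ is equivalent to $\coh\mathbb X$ \cite{LM}. After choosing a heart we identify it with $\operatorname{mod}\C Q$ or $\coh\mathbb X$. We write $\rk$ for the total dimension of a module or the rank of a sheaf.

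Let $\cF$ consist of the indecomposables of $\cH$ and, in affine type, the shifted indecomposable projectives $P[1]$. This is a set of representatives for the indecomposables of $\cC$. For $M\in\cF$ and $N\in\cH$ we have $\Hom(M,N[i])=0$ unless $i\in\{0,1\}$. Put
\[
e(M,N)=\dim\Hom_{\cD}(M,N[1]).
\]

The next two propositions list the known facts that we use.

\begin{proposition}\label{prop:cat}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{BMRRT,BMR,CK,BKL,BG,CKLP} For any coefficients, mutable cluster variables correspond to indecomposable rigid objects of $\cC$, and seeds correspond to cluster tilting objects $T=\bigoplus T_i$. Every rigid object lies in some $\add T$. Mutation at $k$ is given by triangles $T_k\to B\to T_k'$ and $T_k'\to B'\to T_k$, where $B=\bigoplus T_j^{[b_{kj}]_+}$ and $B'=\bigoplus T_j^{[-b_{kj}]_+}$. Every radical map from $T_k$ to $\add T$ factors through $T_k\to B$.
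\item[(b)] \cite{DK} If $N$ is rigid, its indices with respect to the various $T$ form a tropical point $\theta_N$. The multiplicity of $T_k$ in the minimal right $\add T$-approximation of $N$ is $[\theta_N(Y_k)]_+$. If $N=T_k$, then $\theta_N$ is the $k$th unit vector in the seed $T$.
\item[(c)] \cite{BMRRT,BKL} The rigid indecomposables of $\cC$ are the exceptional objects of $\cF$. They are determined by their classes, which satisfy $\chi(M,M)=1$. The summands of a seed form a basis of $K$, and the seeds contained in $\cH$ are its tilting objects. Exactly one of the two triangles in (a) is a triangle of $\cD$ with summands in $\cF$.
\end{enumerate}
\end{proposition}

The quadratic form $\chi(x,x)$ is positive semidefinite. Its radical $K^0\subset K_\R$ is fixed pointwise by $\tau$, and $\chi(x,d)=-\chi(d,x)$ for $d\in K^0$. Exceptional classes lie at bounded distance from $K^0$. In affine type $K^0$ is a line. In tubular type it is a plane on which $\chi$ is nondegenerate.

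A \keyword{null root} is a primitive vector $\delta\in K\cap K^0$ that is the class of an object of $\cH$. Let $\cT_\delta$ consist of the indecomposables $N\in\cH$ with $\chi(N,\delta)=0$. We say that $M\in\cF$ is \keyword{left} or \keyword{right} of $\delta$ according as $\chi(M,\delta)$ is positive or negative.

\begin{proposition}[\cite{Ri,LM,GL,IY}]\label{prop:tubes}
\leavevmode
\begin{enumerate}
\item[(a)] $\cT_\delta$ is a family of pairwise orthogonal tubes. In a tube of period $r$, the exceptional objects are those of quasi-length less than $r$. The quasi-simple objects of each tube sum to $\delta$, and these equalities generate all relations among their classes.
\item[(b)] Order the three parts as left of $\delta$, $\cT_\delta$, right of $\delta$. If $M$ is in an earlier part than $N$, then $\Hom(N,M)=0$ and $e(M,N)=0$. In tubular type the $\cT_\delta$ are the families of indecomposables of a fixed slope, and this order is the order by slope.
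\item[(c)] A basic maximal rigid object $U$ of $\add\cT_\delta$ has $n-2$ summands, and $\chi(x,x)$ is positive definite on their span. The seeds containing $U$ form one chain, in which the other two nodes span a Kronecker quiver.
\end{enumerate}
\end{proposition}

From now on $\Gamma^{\rm re}$ is the set of rigid indecomposables of $\cC$, and $\Gamma^{\rm im}$ is the set of families $\cT_\delta$. Neither depends on the heart.

Suppose $T=\bar T\oplus A$ and $T'=\bar T\oplus C$ are adjacent seeds and $A\to B\to C$ is the exchange triangle that lies in $\cD$. We call this an \keyword{oriented exchange} $T\to T'$. We write $Y$ for the $Y$-variable of $T$ at $A$, and $B'$ for the middle term of the other triangle.

\begin{lemma}\label{lem:label}
For an oriented exchange the following hold.
\begin{enumerate}
\item There is an exceptional $S\in\cH$, its \keyword{label}, with $\Hom(\bar T,S[i])=0$ for all $i$. Moreover $\Hom(T,S[1])=0=\Hom(T',S)$ and $\chi(A,S)=1=-\chi(C,S)$.
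\item $B-B'=S+\tau^{-1}S$ in $K$.
\item For every exceptional $N\in\cF$ we have $[\theta_N(Y)]_+=e(A,N)+e(C,N)-e(B,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The summands of $\bar T$ can be ordered into an exceptional sequence of length $n-1$. Its perpendicular category is generated by one exceptional object, which we shift into $\cH$ and call $S$. Then $\Hom(A,S[i])\cong\Hom(C,S[i+1])$, so both spaces vanish for $i\neq0$. Thus $\chi(A,S)\ge0$. It equals $1$ because $S$ is primitive and the summands of $T$ form a basis.

(2) Let $c_1,\dots,c_n$ be the basis of $K$ with $\chi(T_i,c_j)=\delta_{ij}$, and let $A=T_k$. Then $c_k=S$. Since $C=B-A$, the corresponding basis for $T'$ is
\begin{equation}\label{eq:c}
c_k'=-c_k,\qquad c_j'=c_j+[b_{kj}]_+c_k\quad (j\neq k).
\end{equation}
We claim that $b_{ij}=\chi(c_i,c_j)-\chi(c_j,c_i)$ in every seed. This holds for $\C Q$. It also holds for the canonical tilting bundle, whose quiver in $\cC$ is that of the canonical algebra with one reversed arrow for each relation \cite{BKL}. The base change \eqref{eq:c} acts on this matrix by matrix mutation, which proves the claim. Finally $\chi(c_j,S)=-\chi(\tau^{-1}S,c_j)$, so $\chi(B-B',c_j)=b_{kj}=\chi(S+\tau^{-1}S,c_j)$ for all $j$.

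(3) By Proposition \ref{prop:cat}, the left side is the dimension of the cokernel of $\Hom_\cC(B,N)\to\Hom_\cC(A,N)$. This is the sum of the ranks of the connecting maps $\Hom(A,X)\to\Hom(C,X[1])$, over all $X$ in the $\tau^{-1}[1]$-orbit of $N$. Such a map vanishes unless $X\in\cH$. If $N=P[1]$, no such $X$ exists and both sides are $0$. If $N\in\cH$, only $X=N$ contributes, and the long exact sequence gives the formula because $\Hom(C,N[2])=0$.
\end{proof}

\section{Bounded Ratios}\label{sec:bounded}

\subsection{Torus Action}

The positive rescalings of a seed that fix its $Y$-variables act on each cluster variable by a character. Hence a bounded ratio has weight zero \cite[Section 3.1]{GGS}. Let $V$ be the real span of the functions $\log R$ with $R$ of weight zero.

For each edge of the exchange graph, choose one of its two functions $1+Y^{\pm1}$. By \eqref{eq:mut} and induction, every ratio is a Laurent monomial in the chosen functions and the variables of one fixed seed. Therefore
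\begin{equation}\label{eq:span}
\text{$V$ is spanned by the chosen $\log(1+Y^{\pm1})$ and the $\log Y_k$ of one seed.}
\end{equation}
These are logarithms of subtraction free functions of $Y_1,\dots,Y_n$. So, in the coordinates $\log Y_k$, each $f\in V$ differs by a bounded amount from a continuous homogeneous piecewise linear function $f^{\trop}$ on tropical points. For example $(\log(1+Y))^{\trop}(\theta)=[\theta(Y)]_+$. We conclude that
\begin{equation}\label{eq:trop}
\text{a ratio $R$ of weight zero is bounded if and only if $(\log R)^{\trop}\le0$.}
\end{equation}

So far the type was arbitrary. For the rest of this section $\A$ is affine or tubular. By Proposition \ref{prop:cat}(b), $c_N(R)=-(\log R)^{\trop}(\theta_N)$ for $N\in\Gamma^{\rm re}$.

Call $\log(1+Y)$ \keyword{admissible} if $Y$ belongs to an oriented exchange for some heart. In tubular type we also require that no summand of $T$ or $T'$ has infinite slope in that heart.

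\begin{lemma}\label{lem:adm}
The admissible functions span $V$.
\end{lemma}

\begin{proof}
Every edge carries an admissible function; in tubular type take $\cH_\rho$ with $\rho$ different from the slopes involved. By \eqref{eq:span} it suffices to find one seed in which $\log(1+Y_k)$ and $\log(1+Y_k^{-1})$ are both admissible for all $k$, since their difference is $\log Y_k$.

In affine type take $\C Q$. In one heart it consists of the projectives, so all its exchanges are outgoing. In the other it consists of the shifted projectives, so all are incoming.

In tubular type take the canonical tilting bundle, a sum of line bundles. Suppose the end terms of one of its exchange sequences had equal slope. The middle term would then be a sum of stable bundles of that slope, and the sequence would split. So the two slopes differ. In any heart the end term of smaller slope comes first. Taking a generic $\rho$ below both slopes, and then between them, gives both orientations.
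\end{proof}

\subsection{A Convex Function}

Fix a heart and a point of $X_{>0}$, so that each $Y$-variable is a positive number.

\begin{lemma}\label{lem:phi}
There are a real function $\phi$ on the exceptional objects of $\cF$ and a linear form $\kappa$ on $K_\R$ with the following properties. For a seed $T$ let $\alpha_T$ be the linear form that agrees with $\phi$ on the summands of $T$. Then $\phi(M)\ge\alpha_T(M)$ for all $M$ and $T$. For each oriented exchange,
\begin{gather}
\phi(A)+\phi(C)-\phi(B)=\log(1+Y),\qquad \alpha_{T'}-\alpha_T=-\log(1+Y)\,\chi(\cdot,S),\label{eq:jump}\\
\log Y=\kappa(S)-\alpha_T(S+\tau^{-1}S).\label{eq:Y}
\end{gather}
Here $\phi$ is extended additively to direct sums.
\end{lemma}

\begin{proof}
Order $K$ lexicographically, first by $\rk$, then (for sheaves) by degree, then by any coordinates. Nonzero objects of $\cH$ are positive. Make $\{z^\beta:\beta\in K\}$ a semifield by $z^\beta\oplus z^{\beta'}=z^{\min(\beta,\beta')}$. By \eqref{eq:c} the elements $z^{c_k}$ form a coefficient pattern in the sense of \cite{FZ}. The corresponding cluster variables $X_M$ satisfy
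\[
X_AX_C=X_B+z^SX_{B'} .
\]
Expand $X_M$ in the cluster of $T$. The coefficients are nonnegative \cite{LS}. Taking the terms with smallest exponent of $z$ is multiplicative. So the exchange relations show by induction that these terms consist of the single monomial $\prod X_{T_i}^{m_i}$, where $M=\sum m_iT_i$ in $K$.

Now set one cluster equal to $1$ and put $z^\beta=e^{\kappa(\beta)}$. Choose $\kappa$ so that $z^{c_k}\prod_iX_{T_i}^{b_{ik}}=Y_k$ in that seed. The same then holds in all seeds \cite[Proposition 3.9]{FZ}. Let $\phi(M)=\log X_M$. The previous paragraph gives $\phi\ge\alpha_T$. The formulas follow from $Y=z^SX_{B'}/X_B$ and Lemma \ref{lem:label}.
\end{proof}

Define the convex homogeneous function $h=\sup_T\alpha_T$ on $K_\R$. Let $\sigma_T$ be the cone spanned by the summands of $T$. On $\sigma_T$ we have $h=\alpha_T$. Outside $\sigma_T$ we have $h>\alpha_T$, by \eqref{eq:jump}. Hence the cones $\sigma_T$ have disjoint interiors.

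Let $\Omega\subset K_\R$ be the open cone of positive dimension vectors in affine type, and the half space $\rk>0$ in tubular type. If $\sigma_T$ meets $\Omega$, then $T\in\cH$. Define $v\in K$ by $\chi(v,\cdot)=-\rk$. In tubular type $v$ is the null root of infinite slope.

Until the proof of Theorem \ref{thm:main}, the letter $\delta$ denotes a null root of positive rank. Let $W_\delta$ be the cone spanned by $\cT_\delta$, and put $W=K^0\cup\bigcup_\delta W_\delta$. For $U$ as in Proposition \ref{prop:tubes}(c), let $\sigma_U$ be the cone spanned by $\delta$ and the summands of $U$. These cones cover $W_\delta$. Indeed, after subtracting a multiple of $\delta$ we may omit one quasi-simple in each tube, and we are left with a dimension vector for a union of quivers of type $A$.

\begin{lemma}\label{lem:cover}
A compact subset of $\Omega\setminus K^0$ meets finitely many $W_\delta$. The cones $\sigma_T$ form a locally finite cover of the open set $\Omega\setminus W$. In particular $h$ is finite, and so locally Lipschitz, on $\Omega$.
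\end{lemma}

\begin{proof}
The first claim concerns only tubular type. There a quasi-simple object of $\cT_\delta$ has rank at least $\rk\delta/6$. So the points of $W_\delta$ of rank $1$ are within $O(1/\rk\delta)$ of $K^0$. On the compact set both $\rk\delta$ and the slope of $\delta$ are therefore bounded.

Suppose points $x^j\in\sigma_{T^j}$ converge to $x\in\Omega$, with the $T^j$ distinct. Pass to a subsequence in which each summand is constant or tends to infinity with a limiting direction $d\in K^0$. At least one summand does the latter. The form $\chi$ is nonnegative on pairs of summands of $T^j$, and $\chi(\cdot,d)=-\chi(d,\cdot)$. Hence $\chi(x,d)=0$, and $\chi(E,d)=0$ for each constant summand $E$. Since $\rk x>0$, the first equation determines $d$ and forces $\rk d>0$. If a constant summand exists, the second shows that $d$ is proportional to some $\delta$ and that all constant summands lie in $\cT_\delta$. As $\rk x^j$ is bounded, $x$ is a nonnegative combination of $d$ and the constant summands. So $x\in W$, which proves local finiteness.

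It remains to cover the lattice points $x\in\Omega\setminus W$. Each is the class of an object of $\cH$. (For sheaves, $x+k(\rk x)v$ is the class of $\mathcal O^{\rk x}$ plus a torsion sheaf when $k$ is large, and we twist back.) Choose such an object with the smallest endomorphism ring. A nonsplit extension has fewer endomorphisms than the split one \cite[Section 2.3]{Ri}, so complementary summands have no extensions.

If the object is not rigid, then some indecomposable summand has self-extensions. That summand lies in a tube, and it has a subobject and a quotient whose class is a null root. It therefore has extensions with every indecomposable outside its family. So all summands lie in that family, and $x\in W$, a contradiction.
\end{proof}

For $d\in K^0\cap\Omega$ put $L(d)=2h(d)-\kappa(d)$.

\begin{lemma}\label{lem:kr}
We have $L(\delta)>0$. Put
\[
w_\delta=-2\log\bigl(1-e^{-L(\delta)}\bigr).
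\]
For every $U$, the cones in the two tails of the chain of seeds containing $U$ fill the two sides of $\sigma_U$ near each relative interior point. Along the tails $\alpha_T$ converges. The limit on the side $\chi(\cdot,\delta)<0$ minus the limit on the side $\chi(\cdot,\delta)>0$ is $-w_\delta\,\chi(\cdot,\delta)$.
\end{lemma}

\begin{proof}
In a seed of the chain let $(c_1,c_2)$ be the dual basis vectors at the source and sink of the Kronecker quiver. Mutation at the source replaces this pair by $(c_2+2c_1,-c_1)$ if $c_1>0$, and by $(c_2,-c_1)$ if $c_1<0$.

Some seed $T^0$ has $c_1,c_2>0$. Otherwise every seed would have $c_1>0>c_2$, and $c_1+j(c_1+c_2)$ would be a positive exceptional class for all $j\in\Z$. Then $c_1+c_2$ would be a nonzero vector of $K^0$ orthogonal to $U$, hence a multiple of $\delta$. This contradicts $\rk\delta>0$. In $T^0$ the same reasoning with $j\ge0$ gives $c_1+c_2=\delta$.

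Write $T^0=U\oplus P_0\oplus P_1$ with $P_0$ at the source, and let $Y_1,Y_2$ be the $Y$-variables at $P_0,P_1$. We have $\chi(P_0,\delta)=1$. From $b_{12}=2$ we get $\chi(\delta,c_1)=-1$ and $\chi(\delta,c_2)=1$. So $P_1-P_0\equiv\delta$ modulo the span of $U$. The chain consists of objects $\dots,Q_1,Q_0,P_0,P_1,\dots$ with
\[
P_j\equiv P_0+j\delta,\qquad Q_j\equiv -P_0+(j-1)\delta .
\]
The omitted coefficients of the summands of $U$ are integers. They are bounded, because exceptional classes stay near $K^0$. They are convex in $j$, by the exchange sequences. So they are eventually constant, and the tails fill the two sides of $\sigma_U$.

The function $\phi-\alpha_{T^0}$ takes the values $\log F_j$ at $P_j$ and $\log G_j$ at $Q_j$, where $F_j,G_j$ are the $F$-polynomials of the Kronecker quiver. They start with
\[
F_0=F_1=1,\qquad G_0=1+Y_2,\qquad G_1=1+Y_1(1+Y_2)^2,
\]
and both satisfy the usual linear recurrence with characteristic polynomial $s^2-(1+Y_1+Y_1Y_2)s+Y_1Y_2$. Its roots satisfy $0<\lambda'<1<\lambda$ and $(\lambda-1)(1-\lambda')=Y_1$. Solving the recurrence gives, with exponentially small relative errors,
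\[
F_j\sim\frac{1-\lambda'}{\lambda-\lambda'}\,\lambda^j,\qquad G_j\sim\frac{\lambda^2}{(1-\lambda')(\lambda-\lambda')}\,\lambda^{j-1}.
\]
Hence $h(\delta)=\alpha_{T^0}(\delta)+\log\lambda$. By \eqref{eq:Y}, $\log(\lambda\lambda')=\kappa(\delta)-2\alpha_{T^0}(\delta)$. Therefore $L(\delta)=\log(\lambda/\lambda')>0$.

The two limits exist and agree on $U$ and on $\delta$. At $P_0$ their difference is $-\log\bigl(\lambda^2/(\lambda-\lambda')^2\bigr)=-w_\delta$.
\end{proof}

Note that $w_\delta$ does not depend on $U$. It does not depend on the heart either, since by Example \ref{ex:kr} every seed of the chain satisfies
\begin{equation}\label{eq:cosh}
2\cosh\bigl(L(\delta)/2\bigr)=(1+Y_1+Y_1Y_2)/\sqrt{Y_1Y_2}.
\end{equation}

\begin{definition}
A \keyword{real wall} is the common facet of $\sigma_T$ and $\sigma_{T'}$ for an oriented exchange. It has label $S$ and \keyword{jump} $\omega=\log(1+Y)$. An \keyword{imaginary wall} is a cone $\sigma_U$. It has label $S=\delta$ and jump $\omega=w_\delta$. A segment in $\Omega$ is \keyword{generic} if its ends are interior to cones $\sigma_T$, and it meets $W$ and the walls only transversally, at relative interior points of walls.
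\end{definition}

A wall with label $S$ lies in the hyperplane $\chi(\cdot,S)=0$, so a segment crosses at most one wall with a given label. Any segment becomes generic after an arbitrarily small translation, because we need only avoid countably many cones of codimension at least two and keep the ends off countably many hyperplanes.

\begin{lemma}\label{lem:cross}
For a generic segment from $x$ to $x'$,
\begin{equation}\label{eq:cross}
\nabla h(x')-\nabla h(x)=-\sum_{\text{walls crossed}}\sgn\chi(x,S)\;\omega\;\chi(\cdot,S).
\end{equation}
Suppose the segment has direction $v$. Then all signs are $+1$. If it passes through $\sigma_T$ and $M$ is a summand of $T$, then $e(M,S)=-\chi(M,S)$ for the real walls crossed before $\sigma_T$, and $e(M,S)=0$ for those crossed after it.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover} the segment crosses finitely many imaginary walls, and its crossings of real walls accumulate only at these. So \eqref{eq:cross} follows from \eqref{eq:jump} and Lemma \ref{lem:kr} by telescoping.

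In direction $v$ each $\chi(\cdot,S)$ is nonincreasing, which gives the signs. The torsion classes $\Fac T=\{X:\Ext^1(T,X)=0\}$ decrease along the segment. At a real wall this holds because $C$ is a quotient of $B$. At an imaginary wall it holds because $\Ext^1(T,T')=0$ for $T$ in the left tail and $T'$ in the right tail, by Proposition \ref{prop:tubes}(b). By Lemma \ref{lem:label}(1), earlier labels therefore satisfy $\Hom(T,S)=0$, and later ones satisfy $\Ext^1(T,S)=0$.
\end{proof}

\begin{lemma}\label{lem:decay}
Every compact set $Z\subset K^0\cap\Omega$ has a neighborhood in which all walls satisfy $\omega\le a\,e^{-\eta|S|}$, for some constants $a,\eta>0$.
\end{lemma}

\begin{proof}
First, $L>0$ on $K^0\cap\Omega$. It is positive on rational rays, so it could vanish only on an irrational ray. There are null roots $\delta_j$ whose distance to that ray tends to $0$. Since $L$ is homogeneous and locally Lipschitz, we would get $L(\delta_j)\to0$ and $w_{\delta_j}\to\infty$. But $w_{\delta_j}\chi(\cdot,\delta_j)$ is a difference of two subgradients of $h$ at $\delta_j/|\delta_j|$, and these are bounded.

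Near $Z$ the subgradients of $h$ are bounded, and so are the jumps. Now take walls with labels $|S_j|\to\infty$ that contain points $x_j\to d\in Z$. A limit point of $S_j/|S_j|$ lies in $K^0$, has nonnegative rank, and is orthogonal to $d$. Hence $S_j/|S_j|\to d/|d|$.

For real walls the forms $\alpha_{T}$ are bounded and $\alpha_T(x_j)=h(x_j)$. So \eqref{eq:Y} gives $(\log Y)/|S_j|\to-L(d)/|d|$. For imaginary walls $L(S_j)/|S_j|\to L(d)/|d|$. In both cases $(\log\omega)/|S_j|\to-L(d)/|d|$. The lemma follows with any $\eta<\min_{d\in Z}L(d)/|d|$.
\end{proof}

Since $\sum_{S\in K}|S|e^{-\eta|S|}<\infty$, we may pass to limits term by term in \eqref{eq:cross} for segments approaching $Z$.

\subsection{U Variables}\label{sec:u}

Call $N\in\Gamma^{\rm re}$ \keyword{ordinary} unless it has quasi-length $r-1$ in a tube of period $r$. Let $N$ be ordinary, with almost split triangle $N\to B\to\tau^{-1}N$. Then $N\oplus B$ is rigid. In any seed containing it, the almost split property shows that this is the exchange triangle at $N$. With $Y$ the $Y$-variable at $N$, we set $w_N=\log(1+Y)$. Up to frozen factors, $e^{-w_N}=x_B/(x_Nx_{\tau^{-1}N})$, which is the usual $u$-variable of finite type. The remaining $w_N$ are defined by the next proposition.

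Fix $\delta$. Let $\Omega_\delta^-$ be the open convex cone where $\chi(\cdot,\delta)>0$ and $\chi(\cdot,N)>0$ for all exceptional $N\in\cT_\delta$. Let $\Omega_\delta^+=-\Omega_\delta^-$. Then $\delta\pm\varepsilon v\in\Omega_\delta^\pm$.

A segment inside $\Omega_\delta^\pm$ crosses only walls with $\chi(\delta,S)\ne0$. It misses all walls with any given such label once it is close to $\delta$. By Lemmas \ref{lem:cross} and \ref{lem:decay}, $\nabla h(x)$ therefore has a limit $\alpha_\delta^\pm$ as $x\to\delta$ in $\Omega_\delta^\pm$ through interior points of cones $\sigma_T$.

\begin{proposition}\label{prop:local}
There are unique numbers $w_N$, indexed by the exceptional $N\in\cT_\delta$, such that
\begin{equation}\label{eq:local}
\phi(M)=\alpha_\delta^-(M)+\sum_Nw_N\,e(M,N)\qquad\text{for all exceptional }M\in\cT_\delta .
\end{equation}
They are nonnegative, they do not depend on the heart, and they agree with the numbers above for ordinary $N$. Moreover
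\begin{equation}\label{eq:J}
\alpha_\delta^+-\alpha_\delta^-=-\chi\Bigl(\cdot\,,\ w_\delta\,\delta+\sum_Nw_NN\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix a basic maximal rigid $U$. For a large constant $s$, the segment from $\delta+\varepsilon(U-sv)$ to $\delta+\varepsilon(U+sv)$ runs from $\Omega_\delta^-$ to $\Omega_\delta^+$ through the relative interior of $\sigma_U$. Translate it slightly to make it generic. It passes through cones $\sigma_T$ with $T$ containing $U$.

Let $\varepsilon\to0$ along a sequence for which the jump with label $N$ converges, for each of the finitely many exceptional $N\in\cT_\delta$. Call the limit $m_N^U\ge0$; a label that is not crossed has jump $0$. Apart from the label $\delta$, all other labels contribute $o(1)$ in total. Lemma \ref{lem:cross} gives
\begin{gather}
\phi(M)=\alpha_\delta^-(M)+\sum_Nm_N^U\,e(M,N)\qquad\text{for the summands $M$ of $U$},\label{eq:m1}\\
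\alpha_\delta^+-\alpha_\delta^-=-\chi(\cdot\,,\,w_\delta\delta+J),\qquad J=\sum_Nm_N^UN.\label{eq:m2}
\end{gather}
Since $w_\delta$ does not depend on $U$, neither does $J$.

Next we invert the square matrix $e(M,N)$. Let $M=\tau^{-1}N$. If $N$ is ordinary, then $e(N,\cdot)+e(M,\cdot)-e(B,\cdot)$ is the indicator function of $N$. Otherwise let $M'\subset M$ be the maximal proper subobject in the tube. For exceptional $X\in\cT_\delta$,
\[
e(M,X)-e(M',X)=\dim\Hom(\tau^{-1}X,M)-\dim\Hom(\tau^{-1}X,M').
\]
A map $\tau^{-1}X\to M$ that does not factor through $M'$ is onto, and hence is an isomorphism by quasi-length. So this difference is again the indicator function of $N$.

Thus \eqref{eq:local} has a unique solution. For ordinary $N$ we get $w_N=\phi(N)+\phi(M)-\phi(B)=\log(1+Y)$. In the other case choose $U$ containing $M\oplus M'$. Comparing \eqref{eq:local} with \eqref{eq:m1} gives $w_N=m^U_N\ge0$.

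For \eqref{eq:J} we must show $J=\sum w_NN$. This is trivial if all tubes have period $1$. Otherwise choose one quasi-simple $S_i$ in each tube of period $r_i\ge2$. By Proposition \ref{prop:tubes}(a), there is a linear form $\ell$ on the span of $\cT_\delta$ that equals $1$ on the $S_i$ and $0$ on the other quasi-simples of these tubes.

As the choice varies, these forms separate points. Indeed, a combination of quasi-simples killed by all of them has a constant coefficient on each tube, and the constants sum to zero.

Let $M_i$ have quasi-length $r_i-1$, with $\tau M_i$ having socle $S_i$. For exceptional $N$, the number $e(M_i,N)=\dim\Hom(N,\tau M_i)$ is the multiplicity of $S_i$ in $N$. So $\ell(N)=\sum_ie(M_i,N)$. Take $U$ containing all the $M_i$. Then \eqref{eq:m1} and \eqref{eq:local} give
\[
\ell(J)=\sum_i\bigl(\phi(M_i)-\alpha_\delta^-(M_i)\bigr)=\ell\Bigl(\sum_Nw_NN\Bigr),
\]
as required.

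Finally, $\phi(M)-\alpha_\delta^-(M)$ is determined by the walls, labels and jumps in an arbitrarily small neighborhood of $\delta$. Suppose $\sigma_T$ contains a point $x$ within $\varepsilon$ of $\delta$. Each summand $E$ has $\chi(E,x)\ge0$ and $\chi(x,E)\ge0$, so $\chi(E,\delta)=O(\varepsilon|E|)$. In tubular type $E$ therefore has slope close to that of $\delta$. In affine type it is regular or has large dimension. On such objects, two hearts in which the family has positive rank differ by a single power of $\tau^{-1}[1]$. So their walls, labels and jumps near $\delta$ correspond, and they give the same $w_N$.
\end{proof}

In tubular type every family has positive rank in some heart. So $w_\gamma\ge0$ is now defined for all $\gamma\in\Gamma$, at each point of $X_{>0}$.

\begin{definition}
The \keyword{$u$-variables} of $\A$ are the functions $u_\gamma=e^{-w_\gamma}$, $\gamma\in\Gamma$.
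\end{definition}

For a null root put $e(M,\delta)=[-\chi(M,\delta)]_+$.

\begin{proposition}\label{prop:global}
In affine type, every exceptional $M\in\cF$ satisfies
\[
\phi(M)=\alpha_{\C Q}(M)+\sum_{\gamma\in\Gamma}w_\gamma\,e(M,\gamma).
\]
In tubular type fix $\delta_0$, and let $M$ be exceptional of finite slope and right of $\delta_0$. Then the same formula holds with $\alpha_{\delta_0}^-$ in place of $\alpha_{\C Q}$, and with the sum restricted to slopes at least that of $\delta_0$.
\end{proposition}

\begin{proof}
In affine type, mutate repeatedly at sources, starting from $\C Q$. Each preprojective $N$ is exchanged once, with label $N$ and jump $w_N$. Suitable multiples of the classes $\tau^{-j}\C Q$ tend to $\delta$ inside $\Omega_\delta^-$. So \eqref{eq:jump} gives $\alpha_\delta^-=\alpha_{\C Q}-\sum w_N\chi(\cdot,N)$, summed over the preprojectives. In the same way, mutation at sinks leads from $\C Q[1]$ through all preinjectives to $\alpha_\delta^+$.

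Together with \eqref{eq:J}, this shows that every slice $T$ in these two sequences satisfies
\[
\alpha_T=\alpha_{\C Q}-\sum_{\gamma\text{ before }T}w_\gamma\,\chi(\cdot,\gamma).
\]
For a summand $M$ of $T$ we have $e(M,\gamma)=-\chi(M,\gamma)$ if $\gamma$ comes before $T$, and $e(M,\gamma)=0$ otherwise. This proves the formula for $M\notin\cT_\delta$. For $M\in\cT_\delta$ use \eqref{eq:local}.

In tubular type let $M\in\cT_{\delta_1}$. The segment $Z\subset K^0$ from $\delta_0/\rk\delta_0$ to $\delta_1/\rk\delta_1$ has direction $v$. Translate it by $\varepsilon y$, where $y$ is close to $-v$ and makes it generic. Apply \eqref{eq:cross} and let $\varepsilon\to0$. The left side tends to $\alpha_{\delta_1}^--\alpha_{\delta_0}^-$.

Group the terms on the right by the slope of the label. Fix $\delta$ with slope at least that of $\delta_0$ and less than that of $\delta_1$. All walls of this slope that are crossed lie on a subsegment of length $O(\varepsilon)$ near $\delta/\rk\delta$, running from $\Omega_\delta^-$ to $\Omega_\delta^+$. The other walls on that subsegment contribute $o(1)$. So this group tends to $\alpha_\delta^+-\alpha_\delta^-$. A fixed label of any other slope is eventually not crossed. By Lemma \ref{lem:decay} and \eqref{eq:J},
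\[
\alpha_{\delta_1}^-=\alpha_{\delta_0}^--\sum_\gamma w_\gamma\,\chi(\cdot,\gamma),
\]
where $\gamma$ runs over this range of slopes. Now apply \eqref{eq:local} and Proposition \ref{prop:tubes}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $\delta\in\Gamma^{\rm im}$ choose a sequence $P_j$ as in Lemma \ref{lem:kr}. In every heart, for large $j$, these objects lie left of $\delta$ and have class $j\delta+O(1)$. Let $M$ be exceptional, of finite slope in tubular type. For large $j$ we have $e(M,P_j)=0$ if $M$ is left of $\delta$, and $e(M,P_j)=-\chi(M,P_j)$ otherwise. So $e(M,P_j)/j\to e(M,\delta)$.

By Lemmas \ref{lem:label}(3) and \ref{lem:adm}, the tropical points $\theta_{P_j}/j$ therefore converge to a tropical point $\theta_\delta$. We define $c_\delta(R)=-(\log R)^{\trop}(\theta_\delta)=\lim c_{P_j}(R)/j$. An admissible $f=\log(1+Y)$ now satisfies
\[
f^{\trop}(\theta_\gamma)=e(A,\gamma)+e(C,\gamma)-e(B,\gamma)\qquad\text{for all }\gamma\in\Gamma .
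\]

We also have $f=\phi(A)+\phi(C)-\phi(B)$. Substitute Proposition \ref{prop:global}; in tubular type take $\delta_0$ of smaller slope than all summands involved. The linear terms cancel since $A+C=B$. Each omitted $\gamma$ has $f^{\trop}(\theta_\gamma)=0$, because $e(\cdot,\gamma)=-\chi(\cdot,\gamma)$ on $A$, $B$ and $C$. Therefore
\[
f=\sum_{\gamma\in\Gamma}w_\gamma\,f^{\trop}(\theta_\gamma),
\]
and all terms are nonnegative. By Lemma \ref{lem:adm} this identity holds, with absolute convergence, for every $f\in V$. Take $f=\log R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:trop}, (1) implies (2). If (2) holds, then also $c_\delta(R)\ge0$ by passing to the limit. Theorem \ref{thm:main} then gives (3), which implies (1).
\end{proof}

The $u$-equations of \cite{AHL} persist for the ordinary variables.

\begin{corollary}\label{cor:ueq}
If $N$ is ordinary, then
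\[
u_N+\prod_{M\in\Gamma^{\rm re}}u_M^{\dim\Ext^1_\cC(N,M)}\prod_{\delta\in\Gamma^{\rm im}}u_\delta^{|\chi(N,\delta)|}=1 .
\]
\end{corollary}

\begin{proof}
We have $1-u_N=(1+Y^{-1})^{-1}$, and $Y^{-1}$ is the $Y$-variable at $\tau^{-1}N$ after the exchange. The exchange triangle starting at $\tau^{-1}N=N[-1]$ has middle term $0$. So Proposition \ref{prop:cat} gives $c_M(1-u_N)=\dim\Hom_\cC(N[-1],M)$. The exponent of $u_\delta$ is the limit of $(e(N,P_j)+e(P_j,N))/j$, which is $|\chi(N,\delta)|$.
\end{proof}

\begin{example}
In Example \ref{ex:kr} the $u$-variables are $u_j=x_j^2/(x_{j-1}x_{j+1})$ and $u_\delta=(1-t)^2$. By \eqref{eq:cosh}, $t\in(0,1)$ is given by $t^{1/2}+t^{-1/2}=(x_0^2+x_1^2+1)/(x_0x_1)$. The bounded ratio $1-u_0$ factors as
\[
\frac1{x_{-1}x_1}=u_\delta\prod_{j\ne0}u_j^{|j|-1}.
\]
At $x_0=x_1=1$, with $\varphi$ the golden ratio, this reads $\frac12=(1-\varphi^{-4})^2\cdot\frac45\cdot\bigl(\frac{25}{26}\bigr)^3\bigl(\frac{169}{170}\bigr)^5\cdots$.
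\end{example}

\section{Bounded Ratios in Infinite Mutation Type}\label{sec:wild}

The obstruction already appears on three nodes.

\begin{proposition}\label{prop:triangle}
Suppose a seed has mutable nodes $0,1,2$ with $b_{10}=a$, $b_{20}=b$ and $b_{12}=c$, where $a,b\ge2$, $a\ne b$ and $c\ge1$. Put $Y_1'=Y_1(1+Y_0)^a$, $Y_2'=Y_2(1+Y_0)^b$, $m=\max(b,ac)$, and
\[
G(Y_1,Y_2)=\frac{1+Y_2}{1+Y_2\bigl(\frac{Y_1}{1+Y_1}\bigr)^c},\qquad Z_1=Y_0\Bigl(\frac{Y_2}{1+Y_2}\Bigr)^b,\qquad Z_2=\frac{Y_0}{(1+Y_1')^a}.
\]
Then both
\[
R_\pm=\left(\frac{G(Y_1',Y_2')}{G(Y_1,Y_2)}\right)^{\pm1}\frac1{(1+Z_1)^m(1+Z_2)^m}
\]
are bounded ratios, and one of them takes values greater than $1$.
\end{proposition}

\begin{proof}
Mutation at $0$ produces $Y_1',Y_2'$ and does not change $b_{12}$. In either seed, the denominator of $G$ is $1$ plus the $Y$-variable at $2$ after mutation at $1$. The $Y$-variable at $0$ becomes $Z_1$ after mutation at $2$. It becomes $Z_2^{-1}$ after mutation at $0$ and then at $1$. So $R_\pm$ are ratios of weight zero.

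Let $\theta_i,\theta_i'$ be the values of a tropical point at $Y_i,Y_i'$. The tropicalization of $\log G$ is
\[
g(\theta_1,\theta_2)=\min\bigl([\theta_2]_+,\,c[-\theta_1]_+\bigr).
\]
By \eqref{eq:trop} we must show that $D=|g(\theta_1',\theta_2')-g(\theta_1,\theta_2)|$ is at most $m[\theta(Z_1)]_++m[\theta(Z_2)]_+$.

If $\theta_0\le0$, then $D=0$. Let $\theta_0>0$. Then $\theta_1'=\theta_1+a\theta_0$ and $\theta_2'=\theta_2+b\theta_0$, so $D\le m\theta_0$. If $\theta_2\ge0$, then $\theta(Z_1)=\theta_0$. If $\theta_1'\le0$, then $\theta(Z_2)=\theta_0$. In the remaining case $\theta_2<0<\theta_1'$, and both values of $g$ vanish. So $R_\pm$ are bounded.

As $Y_0\to0$, both ratios tend to $1$. Put $Y_1=1/s$ and $Y_2=t$. Near $s=t=0$, the function $\log G$ is $cst$ times an analytic function with value $1$ at the origin. Hence, as $s,t\to0$,
\[
\frac{\partial\log R_\pm}{\partial Y_0}\Big|_{Y_0=0}=\pm c(b-a)\,st\,(1+o(1))-m\,(t^b+s^a)(1+o(1)).
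\]
Take $s=\varepsilon^b$ and $t=\varepsilon^a$. The first term has order $\varepsilon^{a+b}$ and the second has order $\varepsilon^{ab}$. Since $a+b<ab$, the derivative is positive for one sign when $\varepsilon$ is small. That ratio exceeds $1$ for small $Y_0>0$.
\end{proof}

\begin{example}
Let $(a,b,c)=(2,3,1)$, $Y_1=1000$ and $Y_2=1/100$. The derivative of $\log R_+$ at $Y_0=0$ is about $3.7\cdot10^{-6}$, so $R_+>1$ for small $Y_0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
It suffices to find a seed containing an acyclic triangle with two different multiplicities that are both at least $2$. Mutations at sinks of the triangle preserve its multiplicities and make each node the sink in turn, so Proposition \ref{prop:triangle} then applies.

By a theorem of Warkentin \cite[Theorem 3.2]{Wa}, a connected quiver of infinite mutation type is mutation equivalent to a \keyword{fork}. In a fork any two nodes are joined by at least two arrows. There is a node $r$ whose sets $F^-$ of in-neighbors and $F^+$ of out-neighbors are nonempty and span acyclic quivers. Moreover $b_{ji}>b_{ir}$ and $b_{ji}>b_{rj}$ for all $i\in F^-$ and $j\in F^+$.

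Deleting $r$ leaves an acyclic quiver with at least three nodes. If its multiplicities are not all equal, then two adjacent edges have different multiplicities, and they span the required triangle.

Suppose they all equal $p$. The property we want is unchanged by reversing all arrows, so we may assume $|F^+|\ge2$. Let $k$ be the source of $F^+$, let $j$ be another node of $F^+$, and let $i\in F^-$. After mutation at $k$,
\[
b'_{ji}=p,\qquad b'_{rj}=b_{rj}+p\,b_{rk}>p,\qquad b'_{ri}=p\,b_{rk}-b_{ir}>0 .
\]
So $r,j,i$ span the required triangle.
\end{proof}

\section{Bounded Ratios on Grassmannians}\label{sec:gr}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The cluster algebra of $\gr(k,n)$ has full rank and $(k-1)(n-k-1)$ mutable nodes. It is of finite type when $(k-2)(n-k-2)\le3$. When this product is $4$ we obtain $\gr(4,8)$, of type $E_7^{(1,1)}$, and $\gr(3,9)\cong\gr(6,9)$, of type $E_8^{(1,1)}$. All other cases have infinite mutation type; see \cite{Sc} and \cite[Section 12]{FST}. These three cases are covered by \cite{GGS}, Corollary \ref{cor:main} and Theorem \ref{thm:wild}.

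A connected acyclic quiver with at least three nodes has finite mutation type exactly when it is Dynkin or extended Dynkin \cite{BR}. So (2) follows from the same three results.
\end{proof}

\begin{corollary}
Suppose $(k-2)(l-2)\le4$; this includes $3\times6$ and $4\times4$ matrices. Let $p$ and $q$ be products of minors. If $p\le Cq$ on all totally positive $k\times l$ matrices for some constant $C$, then $p\le q$ on all of them.
\end{corollary}

\begin{proof}
The case $\min(k,l)=1$ is immediate. Otherwise, totally positive $k\times l$ matrices parametrize the positive part of $\gr(k,k+l)$. Each minor is a Pl\"ucker coordinate divided by one fixed frozen Pl\"ucker coordinate. All Pl\"ucker coordinates are cluster variables \cite{Sc}. So $p/q$ is a bounded ratio, and Corollary \ref{cor:class} applies.
\end{proof}

\end{document}
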